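\documentclass{amsart}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}

\def\bC{\mathbf{C}}
\def\bH{\mathbb{H}}
\def\Ga{\mathbb{G}_a}
\def\sO{\mathscr{O}}
\def\hatO{\widehat{\mathscr{O}}}
\def\tC{\widetilde{C}}
\def\cC{\mathcal{C}}
\def\cP{\mathcal{P}}
\def\rH{\mathrm{H}}
\def\rS{\mathrm{S}}
\def\Btwo{\mathrm{B}_{\mathrm{dR},2}^+}
\def\et{\textnormal{\'et}}
\def\proet{\textnormal{pro\'et}}
\def\FHom{\mathscr{H}om}
\def\FEnd{\mathscr{E}nd}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{secnumber}[theorem]{}
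\numberwithin{equation}{theorem}

\title[Rank-two nilpotent Higgs bundles]{Rank-two nilpotent Higgs bundles and $p$-adic representations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a semi-stable Higgs bundle of rank two and degree zero on a smooth projective $p$-adic curve of genus $\ge 2$, with a non-zero nilpotent Higgs field.
Xu and Zhu proved that, for some lifting of the curve, the $p$-adic Simpson correspondence matches it with a representation of the fundamental group.
We give a short proof of their theorem, based on a perturbation lemma for \v{C}ech cocycles.
It needs no moduli of rank-two bundles, no twisted pullback and no secant varieties.
For the uniformizing Higgs bundle, it works over every complete algebraically closed extension of $\mathbb{Q}_p$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background on Higgs bundles and representations}

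\begin{secnumber}
On a compact Riemann surface of genus $\ge 2$, stable Higgs bundles of degree zero correspond to irreducible representations of the fundamental group \cite{Hit87,Sim92}.
Hitchin recovered the uniformization of the surface from the \textit{uniformizing Higgs bundle}
\begin{equation}\label{eq:unif}
\left(L^{-1}\oplus L,\ \begin{pmatrix}0&\mathrm{id}\\0&0\end{pmatrix}\right),\qquad L^{\otimes 2}\simeq\Omega^1 .
\end{equation}
Its Higgs field is nilpotent and non-zero.
This article concerns Higgs bundles of the same kind on a $p$-adic curve.
\end{secnumber}

\begin{secnumber}
Let $\bC=\mathbb{C}_p$.
This is the base field of \cite{XZ26}, since a complete discretely valued field of characteristic zero with residue field $\overline{\mathbb{F}}_p$ is finite over $W(\overline{\mathbb{F}}_p)[1/p]$.
Let $C$ be a connected smooth projective curve of genus $g\ge2$ over $\bC$, identified with its analytification, and let $\overline{x}\in C(\bC)$.
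A \textit{lifting} is a flat lifting of $C$ over $\Btwo=\mathrm{B}_{\mathrm{dR}}^+/\xi^2$.
Liftings exist because $\rH^2(C,T_C)=0$.
An \textit{exponential} is a continuous homomorphism $\Exp:\bC\to 1+\mathfrak{m}_{\bC}$ that is a section of the logarithm.

By work of Faltings \cite{Fal05} and Heuer \cite{Heu25}, a lifting $\cC$ and an exponential determine an exact tensor equivalence
\[
\rS_{\cC,\Exp}:\{\text{Higgs bundles on }C\}\xrightarrow{\ \sim\ }\{\text{vector bundles on }(C_{\proet},\hatO)\}.
\]
A continuous representation $\rho:\pi_1(C,\overline{x})\to\GL_r(\bC)$ defines a pro-\'etale vector bundle $V_\rho$, and hence a Higgs bundle $\bH_{\cC,\Exp}(\rho)=\rS_{\cC,\Exp}^{-1}(V_\rho)$.
Faltings asked which Higgs bundles arise in this way \cite[\S~5]{Fal05}.
In rank one, they are those of degree zero \cite{DW05,Heu24}.
\end{secnumber}

\subsection{Main result: a short proof of the theorem of Xu and Zhu}

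We prove \cite[Theorem~1.2.1]{XZ26} in the following form.
Put $T=\xi T_C$.
We write $\cC+u$ for the translate of a lifting $\cC$ by a class $u\in\rH^1(C,T)$ (Lemma~\ref{l:lifting}).

\begin{theorem}[Xu--Zhu]\label{t:main}
Let $(E,\Theta)$ be a semi-stable Higgs bundle on $C$ of rank two and degree zero, with $\Theta$ nilpotent and non-zero.
There are a lifting $\cC$ and a continuous representation $\rho:\pi_1(C,\overline{x})\to\GL_2(\bC)$ such that
\[
\bH_{\cC,\Exp}(\rho)\simeq(E,\Theta)\quad\text{for every exponential }\Exp .
\]
More precisely, there is a class $u\in\rH^1(C,T)$ such that, for any lifting $\cC_0$, one can take $\cC=\cC_0+tu$ for all $t\in\bC$ with $|t|$ large enough.
\end{theorem}

Here is the argument.
Set $A=\Ker(\Theta)$ and $B=E/A$.
The bundle $\rS_{\cC,\Exp}(E,\Theta)$ is a pro-\'etale extension of $B$ by $A$.
For $\cC=\cC_0+tu$, its class is $e+t\delta$, where $e$ is fixed and $\delta$ is the class of an algebraic extension $F$ of $B$ by $A$, which we can prescribe by choosing $u$.
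A fiber product provides an $F$ that is also an extension of two line bundles of degree zero.
We show that a small change of an extension class preserves the property of coming from a representation.
Starting from a split extension, this shows that $F$ comes from a representation.
Starting from $F$, it shows the same for the class $\delta+t^{-1}e$, which defines the same bundle as $e+t\delta$.

For the Higgs bundle \eqref{eq:unif}, the two line bundles can be chosen to be torsion.
This extends \cite[Corollary~1.2.2]{XZ26} to larger base fields.

\begin{coro}\label{c:unif}
Allow $\bC$ to be any complete algebraically closed extension of $\mathbb{Q}_p$, and let $(E,\Theta)$ be a uniformizing Higgs bundle on $C$.
There are a lifting $\cC$ and a continuous representation $\rho$ such that $\bH_{\cC,\Exp}(\Sym^n\rho)\simeq\Sym^n(E,\Theta)$ for all $n\ge1$ and all $\Exp$.
\end{coro}

\begin{secnumber}
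The geometric idea belongs to Xu and Zhu: start from an extension of $B$ by $A$ that is semi-stable but not stable, deform it slightly, and reach $(E,\Theta)$ by rescaling and changing the lifting.
They deform on the Higgs side, and their proof uses the following results.
\begin{enumerate}
\item[(i)] The homeomorphism between the moduli of Higgs bundles and of $v$-bundles, and the openness of the representation locus \cite[Theorems~7.4.2 and~9.2.1]{HX24}.
\item[(ii)] The comparison of pro-\'etale and Dolbeault cohomology \cite[Theorem~5.5]{Heu25}.
\item[(iii)] The compatibility of the correspondence with twisted pullback \cite[\S~2.1]{XZ26}.
\item[(iv)] The dimension of the secant varieties of a curve and their relation to stability \cite[\S~3]{XZ26}.
\end{enumerate}
We use none of these.
Our deformation takes place along a line in one pro-\'etale extension group, so no continuity of the correspondence is required.
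Proposition~\ref{p:perturb} replaces both (i) and (ii), a cocycle computation replaces (iii), and a fiber product replaces (iv).
Apart from the construction of $\rS_{\cC,\Exp}$ and basic properties of the pro-\'etale site, we quote only the three published facts stated in \ref{sss:inputs}.
All three also enter the proof in \cite{XZ26}.
\end{secnumber}

\subsection{Structure of the article}

Section~\ref{s:simpson} computes $\rS_{\cC,\Exp}(E,\Theta)$ as a function of $\cC$.
Section~\ref{s:ext} constructs the bundle $F$.
Section~\ref{s:proof} contains the perturbation argument and the proofs of Theorem~\ref{t:main} and Corollary~\ref{c:unif}.

\section{The $p$-adic Simpson correspondence for a square-zero Higgs field}\label{s:simpson}

Let $\nu:(C_{\proet},\hatO)\to(C_{\et},\sO_C)$ be the natural morphism.
We view a Higgs field on $E$ as an $\sO_C$-linear map $T\to\FEnd(E)$.

\subsection{Liftings and the correspondence}

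\begin{secnumber}
The \textit{Higgs--Tate torsor} $\cP_{\cC}$ of a lifting $\cC$ is the sheaf on $C_{\proet}$ of $\Btwo$-algebra maps $\varphi:\sO_{\cC}\to\mathbb{B}_{\mathrm{dR}}^+/\xi^2$ that lift $\sO_C\to\hatO$.
It is a torsor under $\nu^*T$, which acts by adding a derivation to $\varphi$; see \cite[II.10.3]{AGT} and \cite[Definition~2.12, Lemma~2.13]{Heu25}.
We denote its class by $[\cP_{\cC}]\in\rH^1(C_{\proet},\nu^*T)$.
\end{secnumber}

\begin{lemma}\label{l:lifting}
For a lifting $\cC$ and $u\in\rH^1(C,T)$, there is a lifting $\cC+u$ with $[\cP_{\cC+u}]=[\cP_{\cC}]+\nu^*u$.
\end{lemma}

\begin{proof}
A local section $v$ of $T$ is a derivation $\sO_C\to\xi\sO_C$.
It defines a local automorphism $\sigma_v$ of $\cC$ by $\sigma_v^\#(f)=f+v(f\bmod\xi)$, and $\sigma_v\sigma_w=\sigma_{v+w}$.
The induced automorphism $\varphi\mapsto\varphi\circ\sigma_v^\#$ of $\cP_{\cC}$ is translation by $v$.
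Represent $u$ by a cocycle $(u_{ij})$ on a Zariski cover, and define $\cC+u$ by regluing $\cC$ along the $\sigma_{u_{ij}}$.
Its Higgs--Tate torsor is $\cP_{\cC}$ reglued along the translations by $u_{ij}$.
\end{proof}

\begin{secnumber}\label{sss:def}
We recall the construction of $\rS_{\cC,\Exp}$ from \cite[\S~1.4, Theorem~5.1]{Heu25}.
For each commutative rigid group $G$ on which multiplication by $p$ is surjective, $\Exp$ induces a map $\Exp_G:\Lie G\to G(\bC)$.
This map is a section of the logarithm of $G$ and is functorial in $G$; see \cite[Theorem~6.12]{HWZ} and \cite[Theorem~3.20]{Heu25}.
In particular, $\Exp_{\Ga}$ is the identity.

Given a Higgs bundle $(E,\Theta)$, let $R$ be the image of $\Sym^\bullet T\to\FEnd(E)$, and let $\tau:T\to R$ be the natural map.
Take for $G$ the identity component of the Picard variety of invertible $\nu^*R$-modules on $C_{\proet}$.
It is a rigid group of the above kind, and the exponential series of $\nu^*R$ identifies $\Lie G$ with $\rH^1(C_{\proet},\nu^*R)$ \cite[Theorem~2.4]{Heu25}.
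Then
\begin{equation}\label{eq:def}
\rS_{\cC,\Exp}(E,\Theta)=\nu^*E\otimes_{\nu^*R}\mathcal{K},\qquad\text{where }[\mathcal{K}]=\Exp_G(\tau_*[\cP_{\cC}]).
\end{equation}
To obtain a functor, one also rigidifies $\mathcal{K}$, but we need only its isomorphism class.
In \cite{XZ26}, $R$ is defined by the characteristic polynomial of $\Theta$.
For the Higgs bundles below, this gives the same algebra.
\end{secnumber}

\subsection{The extension class}

\begin{secnumber}\label{sss:ext}
Let $V_1,V_2$ be pro-\'etale vector bundles and put $\mathcal{N}=\FHom(V_2,V_1)$.
A class $e\in\rH^1(C_{\proet},\mathcal{N})$, represented by a \v{C}ech cocycle $(e_{ij})$, defines an extension
\[
0\to V_1\to V(e)\to V_2\to0,
\]
obtained by regluing $V_1\oplus V_2$ along $\left(\begin{smallmatrix}1&e_{ij}\\0&1\end{smallmatrix}\right)$.
Every extension is of this form.
Rescaling $V_1$ shows that
\begin{equation}\label{eq:scale}
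V(ae)\simeq V(e)\qquad\text{for }a\in\bC^\times.
\end{equation}
For a second class $e_0$, a section of $\mathcal{N}$ acts on $V(e_0)$ through $V(e_0)\to V_2\to V_1\to V(e_0)$.
The product of any two such endomorphisms is zero.
Multiplying the triangular gluing matrices shows that
\begin{equation}\label{eq:reglue}
V(e_0+e)\text{ is obtained by regluing }V(e_0)\text{ along }(1+e_{ij}).
\end{equation}
\end{secnumber}

\begin{secnumber}\label{sss:setup}
Let $(E,\Theta)$ have rank two, with $\Theta$ nilpotent and non-zero.
Then $\Theta$ has square zero, and $A=\Ker(\Theta)$ and $B=E/A$ are line bundles.
Put $N=\FHom(B,A)\subset\FEnd(E)$.
The Higgs field factors through a non-zero map of line bundles
\[
\eta:T\to N.
\]
Thus $\eta$ is injective and its cokernel has finite support, so that
\begin{equation}\label{eq:onto}
\eta_*:\rH^1(C,T)\to\rH^1(C,N)\quad\text{is surjective.}
\end{equation}
Let $\gamma\in\rH^1(C,N)$ be the class of the extension $E$.
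We use the notation of \ref{sss:ext} with $V_1=\nu^*A$ and $V_2=\nu^*B$.
\end{secnumber}

\begin{prop}\label{p:class}
For every lifting $\cC$ and every exponential, we have
\[
\rS_{\cC,\Exp}(E,\Theta)\simeq V\bigl(\nu^*\gamma+\eta_*[\cP_{\cC}]\bigr).
\]
\end{prop}

\begin{proof}
Here $R=\sO_C\oplus T$, where the ideal $T$ has square zero and acts on $E$ through $\eta$.
Let $(c_{ij})$ be a cocycle representing $[\cP_{\cC}]$, and let $s$ be the coordinate of $\Ga$.
The cocycle $\exp(sc_{ij})=1+sc_{ij}$ on $C\times\Ga$ defines a homomorphism of rigid groups $h:\Ga\to G$, whose derivative sends $1$ to $\tau_*[\cP_{\cC}]$.
By functoriality of the exponential,
\[
[\mathcal{K}]=\Exp_G(dh(1))=h(\Exp_{\Ga}(1))=h(1).
\]
So $\mathcal{K}$ is given by the cocycle $(1+c_{ij})$.
By \eqref{eq:def}, $\rS_{\cC,\Exp}(E,\Theta)$ is obtained by regluing $\nu^*E=V(\nu^*\gamma)$ along $(1+\eta(c_{ij}))$.
Now apply \eqref{eq:reglue}.
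\end{proof}

\begin{rem}
Lemma~\ref{l:lifting} is standard; see \cite[\S~2.2]{XZ26} and \cite[Lemma~3.7]{PY26}.
When $\eta$ is an isomorphism, the formula of Proposition~\ref{p:class} appears, up to a twist by a line bundle, in the proof of \cite[Proposition~2.2.3]{XZ26}.
\end{rem}

\section{An extension of line bundles}\label{s:ext}
\setcounter{theorem}{0}

\begin{prop}\label{p:F}
Let $A,B$ be line bundles and $D$ an effective divisor on $C$, possibly zero.
There is a vector bundle $F$ with two exact sequences
\[
0\to A\to F\to B\to0,\qquad 0\to B(-D)\to F\to A(D)\to0 .
\]
\end{prop}

\begin{proof}
Line bundles on the finite scheme $D$ are trivial.
So there are surjections $A(D)\to\sO_D$ and $B\to\sO_D$, with kernels $A$ and $B(-D)$.
Let $F=A(D)\times_{\sO_D}B$.
The two projections of $F$ give the two sequences.
\end{proof}

\begin{rem}
The bundle $F$ is a classical elementary transformation of $A(D)\oplus B$.
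Extensions that split over $B(-D)$, as $F$ does, are the ones studied in \cite[\S~5]{NR69} and \cite[\S~1]{LN83}, on which \cite[\S~3]{XZ26} relies.
\end{rem}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

\subsection{Preliminaries}

\begin{secnumber}\label{sss:inputs}
Let $\tC=\varprojlim C'$ be the limit of the pointed connected finite \'etale covers of $C$.
It is a quasi-compact and quasi-separated object of $C_{\proet}$.
A pro-\'etale vector bundle is called \textit{pro-finite-\'etale} if its restriction to $\tC$ is free.
We use the following facts.
\begin{enumerate}
\item[(a)] The functor $\rho\mapsto V_\rho$ is an equivalence from finite-dimensional continuous $\bC$-representations of $\pi_1(C,\overline{x})$ to pro-finite-\'etale bundles \cite[Theorem~5.2]{Heu22}.
\item[(b)] If $M$ is a line bundle of degree zero on $C$, then $\nu^*M$ is pro-finite-\'etale \cite[Theorem~1.1 and \S~1.3]{Heu24}; see also \cite{DW05}.
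\item[(c)] For each $C'$, the kernel and cokernel of
\[
\rH^1(C'_{\et},\mathbb{F}_p)\otimes\sO_{\bC}/p\to\rH^1(C'_{\et},\sO^+/p)
\]
are killed by $\mathfrak{m}_{\bC}$.
This is the primitive comparison theorem \cite[Theorem~5.1]{Sch13}.
\end{enumerate}
The sheaf $\hatO^+$ is $p$-torsion free and $p$-adically complete, and $\rH^1(\tC,\hatO^+/p)=\varinjlim\rH^1(C'_{\et},\sO^+/p)$ \cite[Lemmas~3.16 and~4.2]{Sch13}.
Every $\mathbb{F}_p$-torsor on $C'$ splits on a further finite \'etale cover.
Hence (c) gives
\begin{equation}\label{eq:vanish}
\mathfrak{m}_{\bC}\cdot\rH^1(\tC,\hatO^+/p)=0 .
\end{equation}
\end{secnumber}

\begin{lemma}\label{l:free}
Let $W$ be a finite locally free $\hatO^+$-module on $C_{\proet}/\tC$.
If $W/pW$ is free over $\hatO^+/p$, then $W$ is free.
\end{lemma}

\begin{proof}
Choose $\varpi\in\bC$ with $\varpi^2=p$, and put $W_n=W/\varpi^nW$.
As $W_2$ is free, $\varpi$ kills $\rH^1(\tC,W_2)$ by \eqref{eq:vanish}.
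For $n\ge2$, we have a commutative diagram with exact rows:
\[
\xymatrix{
0\ar[r]&W_2\ar[r]^-{\varpi^n}\ar[d]_{\varpi}&W_{n+2}\ar[r]\ar[d]&W_n\ar[r]\ar[d]&0\\
0\ar[r]&W_2\ar[r]^-{\varpi^{n-1}}&W_{n+1}\ar[r]&W_{n-1}\ar[r]&0.
}
\]
Let $w_n\in\rH^0(\tC,W_n)$, and let $\partial w_n\in\rH^1(\tC,W_2)$ be its boundary for the first row.
The boundary of $w_n\bmod\varpi^{n-1}$ for the second row is $\varpi\,\partial w_n=0$.
So there is $w_{n+1}\in\rH^0(\tC,W_{n+1})$ with $w_{n+1}\equiv w_n\bmod\varpi^{n-1}$.

Start from any section $w_2$ of $W_2$ and iterate.
The sections $w_{n+1}\bmod\varpi^n$ are compatible, so they define a section $w$ of $W=\varprojlim W_n$ with $w\equiv w_2\bmod\varpi$.
Doing this for each member of a basis of $W_2$, we get a map $(\hatO^+)^{\oplus r}\to W$ that is an isomorphism modulo $\varpi$.
Both sides are $\varpi$-torsion free and complete, so this map is an isomorphism.
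\end{proof}

\subsection{Perturbation of an extension class}

\begin{prop}\label{p:perturb}
Keep the notation of \textnormal{\ref{sss:ext}}, and let $e_0,e\in\rH^1(C_{\proet},\mathcal{N})$.

\textnormal{(i)} If $V(e_0)$ is pro-finite-\'etale, then so is $V(e_0+ae)$ for all $a\in\bC$ with $|a|$ small enough.

\textnormal{(ii)} If $V_1$ and $V_2$ are pro-finite-\'etale, then so is $V(e)$.
\end{prop}

\begin{proof}
(i) Choose a basis of $V(e_0)$ over $\tC$, and let $r$ be its rank.
Represent $e|_{\tC}$ by a cocycle $(e_{ij})$ on a finite cover of $\tC$ by quasi-compact objects $U_i$.
In our basis, $e_{ij}$ acts on $V(e_0)$ by a matrix $m_{ij}$ with entries in $\hatO(U_i\times_{\tC}U_j)$.

There are finitely many objects $U_i\times_{\tC}U_j$, each is quasi-compact, and $\hatO=\hatO^+[1/p]$.
So for $|a|$ small enough, all the matrices $am_{ij}$ have entries in $p\hatO^+$.
Then $(1+am_{ij})$ is a cocycle with values in $\GL_r(\hatO^+)$ that is congruent to $1$ modulo $p$.
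It defines a locally free $\hatO^+$-module $W$ on $\tC$ with $W/pW$ free.
By Lemma~\ref{l:free}, $W$ is free.
By \eqref{eq:reglue}, $W[1/p]\simeq V(e_0+ae)|_{\tC}$.

(ii) Apply (i) to $V(0)=V_1\oplus V_2$, and use \eqref{eq:scale}.
\end{proof}

\begin{rem}
The successive approximation in Lemma~\ref{l:free} is a known technique.
It goes back to Deninger--Werner \cite{DW05} and Faltings \cite{Fal05}, and W\"urthen carried it out on the pro-\'etale site \cite[\S~3]{Wur}.
The stability under extensions in Proposition~\ref{p:perturb}(ii) is also known; compare \cite[\S~3]{Wur} and \cite[Lemma~4.1.3]{XZ26}.
Proposition~\ref{p:perturb}(i) is a very special case of the openness theorem of Heuer--Xu \cite[Theorem~9.2.1]{HX24}.
It has the direct proof above because all the bundles $V(e_0+ae)$ are given on one cover, by a cocycle that is affine in $a$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{t:main}]
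We use the notation of \ref{sss:setup}.
The subbundle $A$ is preserved by $\Theta$, so semi-stability gives $d:=\deg B=-\deg A\ge0$.
Choose an effective divisor $D$ of degree $d$, and let $F$ be as in Proposition~\ref{p:F}.
The line bundles $B(-D)$ and $A(D)$ have degree zero.
By \ref{sss:inputs}(b) and Proposition~\ref{p:perturb}(ii), $\nu^*F$ is pro-finite-\'etale.

Let $\delta\in\rH^1(C,N)$ be the class of $0\to A\to F\to B\to0$, so that $\nu^*F\simeq V(\nu^*\delta)$.
By \eqref{eq:onto}, there is $u\in\rH^1(C,T)$ with $\eta_*u=\delta$.
Given a lifting $\cC_0$, put $e=\nu^*\gamma+\eta_*[\cP_{\cC_0}]$.
For every $t\in\bC^\times$ and every $\Exp$, Proposition~\ref{p:class}, Lemma~\ref{l:lifting} and \eqref{eq:scale} give
\[
\rS_{\cC_0+tu,\Exp}(E,\Theta)\simeq V(e+t\,\nu^*\delta)\simeq V(\nu^*\delta+t^{-1}e).
\]
The last bundle does not depend on $\Exp$.
By Proposition~\ref{p:perturb}(i), it is pro-finite-\'etale for $|t|$ large enough.
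By \ref{sss:inputs}(a), it is then isomorphic to $V_\rho$ for a representation $\rho$, unique up to isomorphism.
Thus $\bH_{\cC_0+tu,\Exp}(\rho)\simeq(E,\Theta)$ for every $\Exp$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:unif}]
The hypothesis $\bC=\mathbb{C}_p$ entered only through \ref{sss:inputs}(b), applied to $B(-D)$ and $A(D)$.
Here $A=L^{-1}$, $B=L$ and $d=g-1$.
The curve has an odd theta characteristic \cite{Mum71}, so we can choose an effective divisor $D$ with $\sO_C(2D)\simeq\Omega^1_C$.
Then $B(-D)$ has trivial square, and $A(D)$ is its inverse.
Both become trivial on a finite \'etale cover, so (b) is not needed.
This proves the case $n=1$.
The other cases follow because $\bH_{\cC,\Exp}$ is an exact tensor functor.
\end{proof}

\subsection{Comments}

\begin{secnumber}
For general $(E,\Theta)$, the rank-one fact \ref{sss:inputs}(b) is itself a consequence of Theorem~\ref{t:main}.
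Indeed, a line bundle $M$ of degree zero has a square root.
Twisting \eqref{eq:unif} by this root gives a Higgs bundle as in the theorem, and the associated pro-\'etale bundle has determinant $\nu^*M$ by Proposition~\ref{p:class}.
\end{secnumber}

\begin{secnumber}
As in \cite{XZ26}, the lifting depends on $(E,\Theta)$.
The argument requires $|t|$ to be large, so it does not decide whether a prescribed lifting works, such as the canonical lifting of a curve defined over a $p$-adic field.
\end{secnumber}

\end{document}
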